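\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tf}{\widetilde f}
\newcommand{\tp}{\widetilde p}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of convergence to the minimal pulsating wave\\ in periodic and close-to-periodic KPP media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of a KPP equation with a fast decaying initial datum is expected to select the slowest traveling wave, in shape as well as in speed. Giletti proved this in one dimension, for periodic media and for media which approach a periodic one exponentially. We give one short proof of both results, under slightly weaker hypotheses. Its core is a single application of the maximum principle in two space variables, with an explicit barrier. It uses no zero-number theory, no sharp asymptotics of the waves, and no information on the position of the front beyond its speed.
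\end{abstract}

\section{Introduction}

This paper deals with the large time behavior of solutions of
\begin{equation}\label{eq:f}
\partial_t u=\partial_{xx}u+f(x,u),\qquad t>0,\ x\in\R,
\end{equation}
in the framework of Giletti~\cite{G}. Uniformly in $x$, the function $f$ is locally Lipschitz in $u$ and $C^1$ near $u=0$. Moreover $f(x,0)=0$, and solutions are understood to be classical. We call $f$ \textbf{KPP} if
\begin{itemize}
\item $s\mapsto f(x,s)/s$ is decreasing on $(0,+\infty)$ for each $x$;
\item equation \eqref{eq:f} has exactly one bounded positive stationary solution $p$ such that $\liminf_{x\to+\infty}p(x)>0$.
\end{itemize}
The state $p$ then invades the state $0$, and the question is the shape of the transition between them. We first state the answer for periodic $f$, and then for $f$ which is periodic only in the limit $x\to+\infty$. The results are essentially those of~\cite{G}; our contribution is the proof.

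\subsection{The periodic case}

Let $\tf$ be KPP and $L$-periodic in $x$, and consider
\begin{equation}\label{eq:per}
\partial_t u=\partial_{xx}u+\tf(x,u).
\end{equation}
Its positive stationary state $\tp$ is $L$-periodic, by uniqueness.

\begin{defi}
A \textbf{pulsating wave} of speed $c>0$ is an entire solution $0<U<\tp$ of \eqref{eq:per} such that
\begin{equation}\label{eq:puls}
U(t+L/c,\,x+L)=U(t,x)\quad\text{on }\R^2,
\end{equation}
and $U(-\infty,\cdot)=0$, $U(+\infty,\cdot)=\tp$ locally uniformly.
\end{defi}

By \eqref{eq:puls}, $U\to0$ as $x-ct\to+\infty$ and $U-\tp\to0$ as $x-ct\to-\infty$.

Put $a(x)=\partial_u\tf(x,0)$. For $\lambda\in\R$, let $\gamma(\lambda)$ and $\phi_\lambda$ be the principal eigenvalue and the $L$-periodic eigenfunction defined by
\[
\big(\partial_{xx}+a(x)\big)\big(\phi_\lambda e^{-\lambda x}\big)=\gamma(\lambda)\,\phi_\lambda e^{-\lambda x},\qquad \min\phi_\lambda=1 .
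\]
In the notation of~\cite{G}, $\gamma(\lambda)=\lambda^2-\mu(\lambda)$. The function $\gamma$ is analytic, and
\[
c^*:=\min_{\lambda>0}\frac{\gamma(\lambda)}{\lambda}
\]
is positive and attained at a single point $\lambda_*$ (see \cite{BHR,H}). Apart from standard parabolic theory, we use two classical facts about \eqref{eq:per}.
\begin{itemize}
\item[\bf(A)] \emph{Spreading} \cite{W,BHN}. If $\Psi$ solves \eqref{eq:per} with a continuous datum $0\le\psi\le\tp$, $\psi\not\equiv0$, then $\sup_{|x|\le ct}|\Psi(t,x)-\tp(x)|\to0$ as $t\to+\infty$, for every $0\le c<c^*$.
\item[\bf(B)] \emph{Existence of waves} \cite{W,BHR}. For every $c>c^*$ there is a pulsating wave $U_c$ of speed $c$ which is nondecreasing in $t$.
\end{itemize}
As in~\cite{G}, $U_{c^*}$ denotes the pulsating wave of minimal speed $c^*$, which is unique up to time shifts~\cite{HR}. Uniqueness serves only to name it: we construct it below as a limit of the waves $U_c$.

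\begin{thm}\label{th:per}
Let $u$ solve \eqref{eq:per} with a continuous datum $0\le u_0\le\tp$, $u_0\not\equiv0$, such that $u_0(x)=O(e^{-\lambda_*x})$ as $x\to+\infty$. Then there is $m(t)=o(t)$ such that
\[
\|u(t,\cdot)-U_{c^*}(t-m(t),\cdot)\|_{L^\infty(\R^+)}\to0\quad\text{as }t\to+\infty .
\]
\end{thm}

This is \cite[Theorem 1.3]{G}, without the bound on $u_0'$ assumed there. In homogeneous media such results go back to \cite{KPP,Br,Lau}. In periodic media, Ducrot, Giletti and Matano~\cite{DGM} treated Heaviside type data. Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} treated compactly supported data by means of Dirichlet heat kernel estimates. Their method also gives the logarithmic size of $m(t)$, which ours does not.

\subsection{The close-to-periodic case}

We say that a KPP function $f$ is \textbf{close-to-periodic} if, for some periodic KPP function $\tf$ and some $C_0>0$,
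\begin{equation}\label{eq:close}
|f(x,s)-\tf(x,s)|\le C_0e^{-\lambda_*x}\qquad\text{for }x\ge0,\ 0\le s\le\|p\|_\infty .
\end{equation}
Here $\lambda_*$, like $c^*$ and $U_{c^*}$, refers to $\tf$. The hypothesis of~\cite{G}, namely $|f-\tf|\le Ce^{-2\lambda_*x}s$, implies \eqref{eq:close}. In a fixed frame, the behavior is as in \cite[Theorem 1.5]{G}.

\begin{thm}\label{th:loc}
Let $f$ be KPP and close-to-periodic. Every solution of \eqref{eq:f} with a nontrivial datum $0\le u_0\le p$ converges locally uniformly to $p$ as $t\to+\infty$.
\end{thm}

The main theorem describes the solution on the whole half-line.

\begin{thm}\label{th:main}
Let $f$ be KPP and close-to-periodic. Let $u$ solve \eqref{eq:f} with a continuous datum $0\le u_0\le p$, $u_0\not\equiv0$, such that $u_0(x)=O(e^{-\lambda_*x})$ as $x\to+\infty$. Then there is $m(t)=o(t)$ such that
\begin{equation}\label{eq:main}
\sup_{x\ge0}\Big|u(t,x)-\frac{p(x)}{\tp(x)}\,U_{c^*}(t-m(t),x)\Big|\to0\quad\text{as }t\to+\infty .
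\end{equation}
In particular, $\|u(t,\cdot)-U_{c^*}(t-m(t),\cdot)\|_{L^\infty(\alpha(t),+\infty)}\to0$ whenever $\alpha(t)\to+\infty$.
\end{thm}

The last assertion follows from \eqref{eq:main} because $p-\tp\to0$ at $+\infty$ (Section~\ref{sec:prelim}). It contains \cite[Theorem 1.6]{G}, where $u_0$ vanishes on a right half-line. Theorem~\ref{th:per} is the case $f=\tf$.

The idea of showing that $u$ becomes steeper than each faster wave $U_c$, up to small errors, is due to Lau~\cite{Lau} and Giletti~\cite{G}. In~\cite{G}, a tail is added to $u_0$, the wave is cut off, and slopes are compared at every intersection by means of the sharp asymptotics of $U_c$. The close-to-periodic case then requires a second construction.

We work instead in a quarter plane $\{t>0,\ x>R\}$, where $R$ is a small multiple of the time of observation. There $u$ enters through the lateral boundary and $U_c$ through the initial line, so they are automatically in the right order. What this picture neglects is the tail of $u_0$, the lateral values of $U_c$, and $f-\tf$. One exponential barrier absorbs all three (Proposition~\ref{prop:steep}). The one-crossing principle, usually taken from zero-number theory~\cite{An}, is replaced by the maximum principle for a product in two space variables, a device akin to the determinants of Karlin and McGregor~\cite{KM}.

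To identify the limit, \cite{G} relies on the theorem of~\cite{DGM} that $U_{c^*}$ is the steepest entire solution. We use a short sliding argument instead. Its first step, Lemma~\ref{lem:slide}, adapts to periodic media a monotonicity property of entire solutions which goes back to Hamel and Nadirashvili~\cite{HN}.

\section{A few preliminaries}\label{sec:prelim}

From now on $f$ is KPP and close-to-periodic. Solutions of \eqref{eq:f} are taken between $0$ and $p$, and solutions of \eqref{eq:per} between $0$ and $\tp$. Let $M$ be a Lipschitz constant of $f$ and $\tf$ in $u$ on these ranges. Every solution satisfies $\partial_tv=\partial_{xx}v+b(t,x)v$ with $|b|\le M$, so the parabolic Harnack inequality holds with uniform constants.

The KPP monotonicity is used in two ways. First, if $v$ is a solution, then $\theta v$ is a subsolution for $0\le\theta\le1$ and a supersolution for $\theta\ge1$. Second,
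\begin{equation}\label{eq:kpp}
\tf(x,s')-\tf(x,s)\le a(x)(s'-s)\qquad\text{for }0\le s\le s'.
\end{equation}
Indeed, for $s>0$ the left side is at most $(s'-s)\tf(x,s)/s$.

Let $\ell_n\in L\Z$ tend to $+\infty$. By \eqref{eq:close}, any limit of $p(\cdot+\ell_n)$ is a bounded stationary solution of \eqref{eq:per} with positive infimum, hence equals $\tp$. Thus $p-\tp\to0$ at $+\infty$. If $u$ solves \eqref{eq:f} and $t_n\to+\infty$, parabolic estimates show that a subsequence of $u(t_n+\cdot,\ell_n+\cdot)$ converges locally uniformly to an entire solution $0\le v\le\tp$ of \eqref{eq:per}.

We set $\delta=\frac12\min\tp$, and put (A) in a pointwise form.

\begin{lem}\label{lem:growth}
Let $0<c<c^*$. For every large enough $\tau$, the inequality
\begin{equation}\label{eq:growth}
v(t+\tau,y)\ge\min\{2v(t,x),\delta\}\qquad\text{for }x\le y\le x+c\tau
\end{equation}
holds for all $x$ and all solutions $v$ of \eqref{eq:per} defined from time $t-1$ on. It also holds for such solutions of \eqref{eq:f} if $x\ge x_\tau$, for some $x_\tau\ge0$.
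\end{lem}

\begin{proof}
Let $kL\le x<(k+1)L$, $k\in\Z$. By the Harnack inequality, $v(t+1,\cdot)\ge h\,v(t,x)$ on $[kL,(k+1)L]$, with $h\in(0,1)$ depending only on $M$ and $L$. Fix a continuous $\psi\not\equiv0$ supported in $[0,L]$, with $0\le\psi\le h\delta/2$. Then
\[
v(t+1,\cdot+kL)\ge\theta\psi,\qquad\text{where }\theta=\min\{2v(t,x)/\delta,\,1\}.
\]
Let $\Psi$ solve \eqref{eq:per} with datum $\psi$. By (A), $\Psi(\tau-1,\cdot)>\delta$ on $[0,c\tau+L]$ for all large $\tau$. Since $\theta\Psi$ is a subsolution, $v(t+\tau,y)\ge\theta\delta$, which is \eqref{eq:growth}.

For \eqref{eq:f}, use instead the solution $\Psi_k$ with datum $\psi$ and nonlinearity $f(\cdot+kL,\cdot)$. For large $k$ it lies below $p(\cdot+kL)$, and $\Psi_k\to\Psi$ locally uniformly as $k\to+\infty$. So, $\tau$ being fixed, $\Psi_k(\tau-1,\cdot)>\delta$ on $[0,c\tau+L]$ for large $k$.
\end{proof}

\begin{lem}\label{lem:decay}
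Let $U$ be an entire solution of \eqref{eq:per} satisfying \eqref{eq:puls} for some $c>0$, with $U(0,0)<\delta$. Then for every small enough $\kappa>0$ there is $C$ such that $U(t,x)\le Ce^{-\kappa(x-ct)}$ on $\R^2$.
\end{lem}

\begin{proof}
Fix $\tau$ as in Lemma~\ref{lem:growth} (for the speed $c^*/2$, say). By \eqref{eq:growth} and induction, $U(-j\tau,0)\le2^{-j}U(0,0)$ for all integers $j\ge0$. By the Harnack inequality and the boundedness of $U$, we get $U(t,x)\le Ce^{\kappa ct}$ on $\R\times[0,L]$ whenever $0<\kappa c\le(\ln2)/\tau$. The claim follows from \eqref{eq:puls}.
\end{proof}

Normalize the waves of (B) by $U_c(0,0)=\delta/2$. Along some sequence $c_j\downarrow c^*$, the waves $U_{c_j}$ converge locally uniformly to an entire solution which is nondecreasing in $t$ and satisfies \eqref{eq:puls} with $c=c^*$. This limit tends to $0$ as $t\to-\infty$ by Lemma~\ref{lem:decay}, and to $\tp$ as $t\to+\infty$ by (A). It is therefore a pulsating wave of speed $c^*$, and we take it as $U_{c^*}$. By the strong maximum principle, it is strictly increasing in $t$.

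\section{The spreading speed}\label{sec:spread}

Let $u$ be as in Theorem~\ref{th:main}. Increasing $C_0$, we assume that $u_0\le C_0e^{-\lambda_*x}$ for $x\ge0$. Write $\cL=\partial_t-\partial_{xx}-a(x)$. For $\lambda>0$, define
\[
W_\lambda(t,x)=K_\lambda\big(2e^{\gamma(\lambda)t}-1\big)\phi_\lambda(x)e^{-\lambda x},\qquad K_\lambda=\max\{1,\|p\|_\infty,C_0,C_0/\gamma(\lambda)\}.
\]
For $t\ge0$ we have
\begin{equation}\label{eq:W}
W_\lambda\ge K_\lambda e^{\gamma(\lambda)t-\lambda x},\qquad
\cL W_\lambda=K_\lambda\gamma(\lambda)\phi_\lambda e^{-\lambda x}\ge C_0e^{-\lambda x}.
\end{equation}

\begin{lem}\label{lem:spread}
There is $C$ such that $u(t,x)\le Ce^{-\lambda_*(x-c^*t)}$ for $t,x\ge0$. Moreover, for every $0<c<c^*$,
\[
\sup_{0\le x\le ct}|u(t,x)-p(x)|\to0\quad\text{as }t\to+\infty .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:spread} and Theorem~\ref{th:loc}]
By \eqref{eq:close} and \eqref{eq:kpp}, $\cL u\le C_0e^{-\lambda_*x}$ for $x\ge0$. The maximum principle on this half-line gives $u\le W_{\lambda_*}$, which is the upper bound. The rest of the proof does not use the decay of $u_0$.

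Let $v$ be any nontrivial solution of \eqref{eq:f}, and let $0<c<c^*$. Take $\tau$ and $x_\tau$ from Lemma~\ref{lem:growth}, and choose $\eta\in(0,\delta]$ with $v(t,x_\tau)\ge\eta$ for $1\le t\le1+\tau$. Iterating \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:lower}
v(t,x)\ge\eta\qquad\text{for }x_\tau\le x\le c(t-1-\tau).
\end{equation}

The functions $\inf_{t'\ge t}u(t',\cdot)$, $t\ge1$, are uniformly Lipschitz. As $t\to+\infty$ they increase locally uniformly to $\underline u:=\liminf_{t\to+\infty}u(t,\cdot)$, which is nontrivial by \eqref{eq:lower}. By comparison, the solution of \eqref{eq:f} issued from any of these functions stays below $\underline u$. Hence so does the solution $v$ issued from $\underline u$. Thus $v$ is nonincreasing in time and converges to a stationary solution $q\le\underline u$. By \eqref{eq:lower}, $\liminf_{x\to+\infty}q>0$, so $q$ is positive and equals $p$. Since $u\le p$, Theorem~\ref{th:loc} follows.

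It remains to consider $t_n\to+\infty$ and $x_n\to+\infty$ with $x_n\le ct_n$. Let $\ell_n=L\lfloor x_n/L\rfloor$. By \eqref{eq:lower}, used with a speed in $(c,c^*)$, any limit of $u(t_n+\cdot,\ell_n+\cdot)$ is an entire solution of \eqref{eq:per} with positive infimum. By (A), applied from initial times tending to $-\infty$, it equals $\tp$. Hence $u(t_n,x_n)-p(x_n)\to0$.
\end{proof}

\section{Convergence to the minimal wave}

\subsection{Steeper than the faster waves}

The following proposition is the main step. It says that, near and beyond $x=c^*t$, the solution cannot lie below a faster wave at one point and above it further to the right.

\begin{prop}\label{prop:steep}
Let $U$ be a time shift of $U_c$, with $c>c^*$. Let $t_n\to+\infty$, $\ell_n\in L\Z$ and $x_n\le y_n$ be such that $\ell_n/t_n\to c^*$ and $x_n/t_n\to c^*$. Then
\[
\limsup_{n\to\infty}\ \min\big\{U(0,x_n-\ell_n)-u(t_n,x_n),\ \ u(t_n,y_n)-U(0,y_n-\ell_n)\big\}\le0 .
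\]
\end{prop}

\begin{proof}
The function $U_n(t,x):=U(t-t_n,x-\ell_n)$ solves \eqref{eq:per}.

\emph{The barrier.} Take $\kappa$ as in Lemma~\ref{lem:decay}, with $\kappa c\le c^*\lambda_*/2$. Fix $\rho\in(0,c^*)$ with $\lambda_*\rho<\kappa(c-c^*)$, and put $R=\rho t_n$. Since $ct_n-\ell_n\sim(c-c^*)t_n$, we have for large $n$ and all $t$
\begin{equation}\label{eq:side}
U_n(t,R)\le Ce^{\kappa ct-\kappa(ct_n-\ell_n)}\le e^{\kappa ct-\lambda_*R}.
\end{equation}
The smooth function $\gamma(\lambda)-c^*\lambda$ attains its minimum $0$ at $\lambda_*$, so it is $o(\lambda_*-\lambda)$ there. We can thus fix $\lambda\in(\lambda_*/2,\lambda_*)$ such that
\begin{equation}\label{eq:gain}
\gamma(\lambda)-c^*\lambda<\rho(\lambda_*-\lambda).
\end{equation}
Note that $\gamma(\lambda)\ge c^*\lambda\ge\kappa c$. Define
\[
w=e^{-(\lambda_*-\lambda)R}\,W_\lambda .
\]
By \eqref{eq:W} and \eqref{eq:side}, for $t\ge0$ and $x\ge R$,
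\begin{equation}\label{eq:three}
\cL w\ge C_0e^{-\lambda_*x},\qquad w(0,x)\ge u_0(x),\qquad w(t,R)\ge U_n(t,R).
\end{equation}
On the other hand, by \eqref{eq:gain},
\begin{equation}\label{eq:small}
\sup_{x\ge x_n}w(t_n,x)\le C\exp\Big[\big(\gamma(\lambda)-c^*\lambda-\rho(\lambda_*-\lambda)+o(1)\big)t_n\Big]\to0 .
\end{equation}

\emph{The maximum principle.} Set
\[
A=U_n-u-w,\qquad B=u-U_n-w .
\]
Let $x\ge R$. Where $B>0$ we have $u>U_n$, so \eqref{eq:kpp}, \eqref{eq:close} and \eqref{eq:three} give
\[
\cL B\le|f(x,u)-\tf(x,u)|-\cL w\le0 .
\]
In the same way, $\cL A\le0$ where $A>0$. Consider the product of positive parts
\[
P(t,x,y)=A^+(t,x)\,B^+(t,y),\qquad 0\le t\le t_n,\quad R\le x\le y .
\]
By \eqref{eq:three}, $P$ vanishes for $t=0$ and for $x=R$. It vanishes for $x=y$ because $A+B<0$. It tends to $0$ uniformly as $y\to+\infty$, by Lemma~\ref{lem:spread}, since $A^+\le\max\tp$ and $B^+\le u$. Finally, where $P>0$,
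\[
\partial_tP-\partial_{xx}P-\partial_{yy}P\le\big(a(x)+a(y)\big)P\le2MP .
\]
Hence $e^{-(2M+1)t}P$ cannot have a positive maximum, and $P\equiv0$.

For large $n$ we have $x_n\ge R$, so $\min\{A(t_n,x_n),B(t_n,y_n)\}\le0$. Together with \eqref{eq:small}, this is the claim.
\end{proof}

\subsection{Entire solutions below the minimal wave}

Let $T^*=L/c^*$. We first show that no entire solution moves more slowly than $U_{c^*}$.

\begin{lem}\label{lem:slide}
Every entire solution $0\le v\le\tp$ of \eqref{eq:per} satisfies $v(t+T^*,x+L)\ge v(t,x)$ on $\R^2$.
\end{lem}

\begin{proof}
We may assume that $v>0$. By continuity, it is enough to prove the inequality with any $T>T^*$ in place of $T^*$. Suppose that
\[
\sigma:=\inf_{\R^2}\frac{v(t+T,x+L)}{v(t,x)}<1,
\]
and let $(t_n,x_n)$ be a minimizing sequence. The functions $z_n=v(t_n+\cdot,x_n+\cdot)/v(t_n,x_n)$ satisfy $z_n(0,0)=1$ and $z_n(T,L)\to\sigma$. By the Harnack inequality and interior estimates, a subsequence converges locally uniformly in $\{t<T\}$ to a continuous function $z$.

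Since $\sigma v$ is a subsolution, the bounded function $d_n:=z_n(\cdot+T,\cdot+L)-\sigma z_n\ge0$ satisfies $\partial_td_n\ge\partial_{xx}d_n-Md_n$. Therefore, for every $s>0$,
\[
\frac{e^{-Ms}}{\sqrt{4\pi s}}\int_\R e^{-y^2/(4s)}\,d_n(-s,y)\,dy\le d_n(0,0)\to0 .
\]
It follows that $z(t+T,x+L)=\sigma z(t,x)$ for $t<0$. Hence, for all integers $N\ge1$,
\[
1=z(0,0)=\sigma^Nz(-NT,-NL).
\]
Now apply Lemma~\ref{lem:growth} with $c=L/T<c^*$ and $\tau=NT$, for $N$ large. It gives $v(t_n,x_n)\ge\beta\,v(t_n-NT,x_n-NL)$ with $\beta=\delta/\max\tp$. So $z(-NT,-NL)\le1/\beta$, and $\sigma^N\ge\beta$ for all large $N$. This contradicts $\sigma<1$.
\end{proof}

\begin{lem}\label{lem:liouville}
Let $0\le v\le\tp$ be an entire solution of \eqref{eq:per}, and $V$ a time shift of $U_{c^*}$. If $v(0,\xi)=V(0,\xi)$ for some $\xi$, and $v(0,\cdot)\le V(0,\cdot)$ on $[\xi,+\infty)$, then $v(0,\cdot)\equiv V(0,\cdot)$.
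\end{lem}

\begin{proof}
The ratio $v(0,\cdot)/V(0,\cdot)$ equals $1$ at $\xi$, is at most $1$ on $[\xi,+\infty)$, and has upper limit at most $1$ at $-\infty$. So it attains a maximum $q\ge1$. By Lemma~\ref{lem:slide}, for all $x$,
\[
v(-T^*,x-L)\le v(0,x)\le qV(0,x)=qV(-T^*,x-L).
\]
The supersolution $qV$ thus lies above $v$ at time $-T^*$ and touches it at time $0$. By the strong maximum principle, $v(0,\cdot)\equiv qV(0,\cdot)$. Evaluating at $\xi$ gives $q=1$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:main}}

By Lemma~\ref{lem:spread}, for large $t$ there is a largest point $X(t)$ at which $u(t,\cdot)=\tp/2$, and $X(t)/t\to c^*$. Define $m(t)$ by
\[
U_{c^*}\big(t-m(t),X(t)\big)=\tfrac12\,\tp(X(t)).
\]
Then $X(t)-c^*(t-m(t))$ is bounded, so $m(t)=o(t)$.

Take any $t_n\to+\infty$ and $z_n\ge0$. To prove \eqref{eq:main}, it suffices to show that, along a subsequence,
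\begin{equation}\label{eq:goal}
u(t_n,z_n)-\frac{p(z_n)}{\tp(z_n)}\,U_{c^*}(t_n-m(t_n),z_n)\to0 .
\end{equation}
Put $X_n=X(t_n)$, $\ell_n=L\lfloor X_n/L\rfloor$ and $s_n=t_n-m(t_n)-\ell_n/c^*$. The sequence $s_n$ is bounded, and
\[
U_{c^*}(t_n-m(t_n),z_n)=U_{c^*}(s_n,z_n-\ell_n).
\]
After extraction, $X_n-\ell_n\to\xi$, $s_n\to s_*$, and $u(t_n+\cdot,\ell_n+\cdot)$ converges locally uniformly to an entire solution $v$ of \eqref{eq:per}. We have $v(0,\xi)=U_{c^*}(s_*,\xi)=\tp(\xi)/2$.

Let $U$ be a time shift of some $U_c$, $c>c^*$. Proposition~\ref{prop:steep}, with $X_n$ as one of the two points, gives the following.
\begin{itemize}
\item[(R)] If $U(0,\xi)>\tp(\xi)/2$ and $y_n\ge X_n$, then $u(t_n,y_n)\le U(0,y_n-\ell_n)+o(1)$.
\item[(L)] If $U(0,\xi)<\tp(\xi)/2$, $x_n\le X_n$ and $x_n/t_n\to c^*$, then $u(t_n,x_n)\ge U(0,x_n-\ell_n)-o(1)$.
\end{itemize}
After a further extraction, one of three cases occurs.

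\emph{Case 1: $z_n-\ell_n$ is bounded.} Let $s>s_*$. Since $U_{c^*}$ is strictly increasing in time, $U_{c_j}(s,\xi)>\tp(\xi)/2$ for large $j$. Then (R) gives $v(0,y)\le U_{c_j}(s,y)$ for every $y>\xi$. Letting $j\to\infty$ and then $s\downarrow s_*$, we get $v(0,\cdot)\le U_{c^*}(s_*,\cdot)$ on $[\xi,+\infty)$. By Lemma~\ref{lem:liouville}, $v(0,\cdot)\equiv U_{c^*}(s_*,\cdot)$. Since $p(z_n)/\tp(z_n)\to1$, \eqref{eq:goal} follows.

\emph{Case 2: $z_n-\ell_n\to+\infty$.} The second term in \eqref{eq:goal} tends to $0$. So does the first, by (R) with $y_n=z_n$ and any admissible $U$.

\emph{Case 3: $z_n-\ell_n\to-\infty$.} The second term in \eqref{eq:goal} is $p(z_n)+o(1)$. We may assume that $z_n/t_n$ has a limit in $[0,c^*]$. If this limit is less than $c^*$, then \eqref{eq:goal} follows from Lemma~\ref{lem:spread}. Otherwise, (L) with $x_n=z_n$ and any admissible $U$ gives
\[
u(t_n,z_n)\ge\tp(z_n)-o(1)=p(z_n)-o(1).
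\]
Since $u\le p$, \eqref{eq:goal} holds again.

This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:per}. \qed

\end{document}
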